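\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rev}{\vee}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ad}{\operatorname{ad}}

\title{Ooms spectra of Frobenius maximal parabolics:\\ log-concavity for almost all block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mayers and Russoniello conjectured that the Ooms multiplicities of every Frobenius maximal parabolic $W(a,b)$ of type~$A$ are log-concave.
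We prove that there is an effectively computable absolute constant $K$ with two properties.
For every coprime pair, strict log-concavity holds at all positions except possibly the first $K$ and the last $K$.
It holds at all positions if the Euclidean algorithm for $(a,b)$ takes at least $K$ steps, or if every partial quotient exceeds $K$.
Thus the conjecture is true for all but $O(x\log^Kx)$ coprime pairs with $a,b\le x$, whereas earlier results cover $O(x\log x)$ of these pairs.
It also follows that the entire conjecture is equivalent to one finite computation.
We have not carried out that computation, and the full conjecture remains open.
\end{abstract}

\section{Introduction}
Let $\mathfrak g$ be a finite-dimensional complex Lie algebra. It is called \emph{Frobenius} when some $\varphi\in\mathfrak g^*$ makes the form $(x,y)\mapsto\varphi([x,y])$ nondegenerate. The \emph{principal element} is then the unique $h\in\mathfrak g$ with $\varphi\circ\ad h=\varphi$. For the algebras treated below, the eigenvalues of $\ad h$ and their multiplicities do not depend on $\varphi$~\cite{Ooms,GG}. They form the \emph{Ooms spectrum}.

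Let $W(a,b)\subset\mathfrak{sl}_{a+b}$ be the algebra of block upper triangular matrices with diagonal blocks of sizes $a$ and $b$. It is Frobenius precisely when $\gcd(a,b)=1$~\cite{DK}. We assume this throughout, and we leave aside the trivial pair $(1,1)$. The pair $(a,b)$ is reached from $(1,1)$ by a unique sequence of the moves
\[
 L(a,b)=(a+b,b),\qquad R(a,b)=(a,a+b).
\]
A \emph{run} of this \emph{Euclidean word} is a maximal string of equal letters. Let $k_1,\dots,k_r$ be the lengths of the runs, in order, and put
\[
 N=k_1+\dots+k_r,\qquad n=N+1.
\]
If $a>b$ and $a/b=[q_1;q_2,\dots,q_r]$ with $q_r\ge2$, then $(k_1,\dots,k_r)=(q_r-1,q_{r-1},\dots,q_1)$. So $r$ is the number of division steps in the Euclidean algorithm.

The distinct eigenvalues of $W(a,b)$ are $2n$ consecutive integers, and their multiplicities $m_0,\dots,m_{2n-1}$ satisfy $m_j=m_{2n-1-j}$~\cite{CHM,Coll}. The spectrum is \emph{log-concave} if the defects
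\[
 \Delta_j=m_j^2-m_{j-1}m_{j+1}\qquad(1\le j\le2n-2)
\]
are nonnegative, and \emph{strictly log-concave} if they are positive. By symmetry only $j\le n-1$ matters.

Giaquinto, Irving, Lauve, and Mastnak~\cite{GILM} proved that these multiplicities are always unimodal, and Coll~\cite[Theorem~1.1]{Coll} proved that they are strictly unimodal. Unimodality can fail for parabolics that are not maximal~\cite{Coll2}. Mayers and Russoniello~\cite[Conjecture~75 in the arXiv version]{MR} conjectured that every $W(a,b)$ has a log-concave spectrum, and proved this for several families. The strongest results known to us are in~\cite{Coll}. For $a>b$ they give log-concavity when $a\equiv\pm1,\pm2,\pm3\pmod b$ and, by computer, when $b\le128$. That paper also reduces each single residue class of $a$ modulo a fixed $b$ to a finite check. The pairs settled there have density zero: only $O(x\log x)$ of them satisfy $a,b\le x$.

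Our main theorem places no restriction on the pair.

\begin{theorem}[Uniform log-concavity]\label{thm:main}
There is an effectively computable absolute constant $K$ such that, for all coprime $a,b$ and all $1\le j\le n-1$,
\[
 m_j^2>m_{j-1}m_{j+1}\qquad\text{whenever}\quad j\ge K\ \text{ or }\ r\ge K.
\]
\end{theorem}

In particular, deleting a bounded number of terms from each end makes every one of these spectra strictly log-concave. For most pairs nothing has to be deleted.

\begin{corollary}[Almost all pairs]\label{cor:almost}
The spectrum of $W(a,b)$ is strictly log-concave if $r\ge K$, and also if $k_i\ge K$ for every $i$. The number of coprime pairs with $a,b\le x$ whose spectrum is not strictly log-concave is $O(x\log^Kx)$.
\end{corollary}

For example, if $a/b$ runs through the convergents of any irrational number greater than $1$, then $W(a,b)$ is strictly log-concave from some point on, and that point can be taken independent of the number. The finite check of~\cite[Theorem~1.4]{Coll} can also be made for all residue classes at once.

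\begin{corollary}[Finite verification for all pairs]\label{cor:finite}
Every Frobenius $W(a,b)$ has a log-concave spectrum if and only if this holds for the pairs with $a+b\le(K+2)^K$. The same is true for strict log-concavity.
\end{corollary}

We do not evaluate $K$. Thus our results do not contain the explicit families of~\cite{Coll}, and they stop short of the full conjecture.

The proof uses the saddle-point method, as does the theorem of Odlyzko and Richmond~\cite{OR} on log-concavity of high convolution powers. Here the summands are dependent and have unbounded ranges, and their sum need not be close to Gaussian. What replaces the Gaussian limit is the fact that each run contributes to the spectrum \emph{twice}. The approximating law is therefore the convolution square of a log-concave law, and such a square is log-concave with a definite margin (Lemma~\ref{lem:square}). When one run outweighs all the others, we use an exact bound on second differences instead.

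Section~\ref{sec:model} expresses the multiplicities as counts of binary strings, and Section~\ref{sec:edge} treats the first few of them. Section~\ref{sec:tilt} contains the probabilistic estimates. Sections~\ref{sec:balanced} and~\ref{sec:dominant} handle the two cases just described, and Section~\ref{sec:proofs} completes the proofs.

\section{Histograms and binary configurations}\label{sec:model}
\subsection{The spectral formula}
Write $P^\rev(z)=P(z^{-1})$ and $I_k=1+z+\dots+z^{k-1}$. The symbol $\preceq$ denotes coefficientwise inequality. Starting from $(z,1)$, apply the letters of the Euclidean word by the rules
\begin{equation}\label{eq:moves}
 L(A,C)=(z(A+C),C),\qquad R(A,C)=(zA,A+C).
\end{equation}
The resulting \emph{histograms} satisfy $A(1)=a$ and $C(1)=b$. We use the following facts from \cite[Proposition~2.1, Corollary~2.3, and Section~4]{Coll}; the recursion also appears in~\cite{GILM}. If
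\begin{equation}\label{eq:M}
 M=A^\rev A+A^\rev C+C^\rev C-1,
\end{equation}
then
\[
 F:=z^nM=\sum_{j=0}^{2n-1}m_jz^j,\qquad M^\rev=zM,
\]
and $M$ does not change when $L$ and $R$ are interchanged throughout the word.

\begin{lemma}[The central step]\label{lem:center}
We have $m_{n-1}-m_{n-2}\ge(a+b)^2/(n+2)^3$. In particular $\Delta_{n-1}>0$.
\end{lemma}
\begin{proof}
Put $U=A+C$. Then
\[
 (1+z)M=M+M^\rev=A^\rev A+C^\rev C+U^\rev U-2.
\]
Subtract the coefficient of $z^{-1}$ from that of $z^0$. On the left this gives $m_{n-1}-m_{n-2}$. For a product $P^\rev P$ it gives $\frac12\sum_l(P_l-P_{l-1})^2$, which is at least $1$ for $P=A$ and for $P=C$. Hence
\[
 m_{n-1}-m_{n-2}\ge\tfrac12\sum_l(U_l-U_{l-1})^2.
\]
Since $\deg U\le n$, some coefficient of $U$ is at least $(a+b)/(n+1)$. The $n+2$ numbers $|U_l-U_{l-1}|$ therefore sum to at least $2(a+b)/(n+1)$, and the Cauchy--Schwarz inequality gives the bound. Finally, $\Delta_{n-1}=m_{n-1}(m_{n-1}-m_{n-2})$.
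\end{proof}

\subsection{Configurations}
The histograms count order ideals of fence posets~\cite{MO,GILM}. We use this description in terms of strings. A \emph{configuration} is a pair of $0/1$ strings $(\xi_0,\dots,\xi_N)$ and $(\eta_0,\dots,\eta_N)$ such that $\xi_N\eta_N=0$ and, for $1\le p\le N$,
\[
\begin{array}{ll}
 \xi_{p-1}\le\xi_p,\quad \eta_{p-1}\ge\eta_p&\text{if the $p$th letter is }L,\\[2pt]
 \xi_{p-1}\ge\xi_p,\quad \eta_{p-1}\le\eta_p&\text{if the $p$th letter is }R.
\end{array}
\]
Let $X$ be the total number of ones in the two strings.

\begin{proposition}[Configuration formula]\label{prop:config}
The sum of $z^X$ over all configurations is $F+z^n$.
\end{proposition}
\begin{proof}
By~\eqref{eq:moves} and induction, $A$ and $C$ count the admissible strings $\xi$ with $\xi_N=1$ and $\xi_N=0$, respectively, according to their number of ones. The admissible $\eta$ are the complements of the admissible $\xi$. So $z^nA^\rev$ and $z^nC^\rev$ count those with $\eta_N=0$ and $\eta_N=1$. The three products in~\eqref{eq:M} correspond to the three allowed values of $(\eta_N,\xi_N)$.
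\end{proof}

Arrange the sites on a line in the order
\[
 \eta_0,\dots,\eta_N,\xi_N,\dots,\xi_0.
\]
Every constraint then involves two neighboring sites. The $i$th run determines a set of $k_i+1$ consecutive sites in each string. We call these two sets \emph{twin slopes} of length $k_i$. Along a slope the entries weakly increase from one end, its \emph{valley}, to the other, its \emph{peak}. Consecutive slopes in a string share a peak or a valley. There are $r+1$ peaks and $r+1$ valleys, and they alternate along the line. One of the two middle sites $\eta_N,\xi_N$ is a peak and the other is a valley.

Two operations preserve all constraints. Any valley may be set to $0$. Any peak may be set to $1$, provided in the case of the middle peak that the middle valley is $0$.

A slope is \emph{open} if its peak is $1$ and its valley is $0$. Otherwise it is \emph{constant}. The interior of an open slope of length $k$ has generating function $I_k$, whatever the other entries are.

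Deleting the valleys cuts the line into $r+1$ \emph{hills}. Each hill contains one peak, and that peak lies on one or two slopes. Exactly two hills have only one slope. If the valleys bounding a hill are $0$, the hill has generating function
\begin{equation}\label{eq:hill}
 1+zI_kI_{k'},
\end{equation}
where $k,k'$ are the lengths of its slopes, and $k'=1$ if it has only one.

\begin{example}
For $W(2,1)$ the word is $L$. The strings are $\xi\in\{00,01,11\}$ and $\eta\in\{00,10,11\}$, and two of the nine pairs are excluded. The other seven give $1+2z+3z^2+z^3=F+z^2$, so the multiplicities are $(1,2,2,1)$.
\end{example}

\begin{lemma}[Shortening runs]\label{lem:shorten}
Let $1\le j\le n-2$, and replace each $k_i$ by $\min(k_i,j+1)$. Then $r$ and $\Delta_j$ are unchanged, and the inequality $j\le n-2$ still holds.
\end{lemma}
\begin{proof}
In a configuration with at most $j+1$ ones, a slope of length $k\ge j+1$ has at least $k-j$ zeros at its valley end. Deleting $k-j-1$ interior zeros from each such slope is a bijection onto the configurations of the new word with at most $j+1$ ones. If any run is shortened, the new value of $n$ is at least $j+2$. So the term $z^n$ in Proposition~\ref{prop:config} does not affect degrees up to $j+1$.
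\end{proof}

\section{The first multiplicities}\label{sec:edge}
\begin{proposition}[Many runs]\label{prop:many}
For every $J$ there is an effectively computable $r_0(J)$ such that $\Delta_j>0$ whenever $1\le j\le J$ and $r\ge r_0(J)$.
\end{proposition}
\begin{proof}
Let $r>J$ and $l\le J+1$, so that $l<n$. Every one in a configuration lies on a slope whose peak is $1$. A configuration with $l$ ones is therefore determined by its set of peaks equal to $1$, together with the number of ones on each slope through those peaks. Any $l$ peaks can be the only ones. Hence
\[
 \binom{r+1}l\le m_l\le\binom{r+1}l+\sum_{i<l}\binom{r+1}il^{2i}.
\]
Thus $m_l=(1+O_J(1/r))\,r^l/l!$, and $m_j^2/(m_{j-1}m_{j+1})=(j+1)/j+O_J(1/r)$.
\end{proof}

The next proof shows that the defects increase, in the spirit of~\cite[Lemma~3.2]{Coll}.

\begin{proposition}[Long runs]\label{prop:long}
If $1\le j<\min_ik_i$, then $\Delta_j>0$.
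\end{proposition}
\begin{proof}
Put $k=\min_ik_i$. In a configuration with at most $k$ ones, every valley is $0$. By~\eqref{eq:hill},
\[
 F\equiv\frac1{(1-z)^2}\Bigl(1+\frac z{(1-z)^2}\Bigr)^{r-1}\pmod{z^{k+1}}.
\]
Call the series on the right $f=\sum_lf_lz^l$, and put $f_{-1}=0$ and $\delta_l=f_{l+1}-2f_l+f_{l-1}$. We claim that $\delta_l/f_l$ is nonnegative and nonincreasing for $l\ge0$. For $r=1$ all $\delta_l$ vanish.

Assume the claim for $f$, and let $g=zf/(1-z)^2$, so that the next series is $f+g$. The second differences of $g$ are the $f_l$, and
\[
 f_l=l+1+\sum_{i<l}(l-i)\delta_i\ge\frac{\delta_l}{f_l}\sum_{i<l}(l-i)f_i=\frac{\delta_l}{f_l}\,g_l.
\]
The numbers $w_l=g_{l+1}f_l-g_lf_{l+1}$ satisfy $w_{-1}=0$ and $w_l-w_{l-1}=f_l^2-g_l\delta_l\ge0$. So $g_l/f_l$ is nondecreasing. The ratio attached to $f+g$ is $(1+\delta_l/f_l)/(1+g_l/f_l)$, and the claim follows by induction.

The defect of $f$ at $l$ exceeds the defect at $l-1$ by $f_l\delta_{l-1}-f_{l-1}\delta_l\ge0$. The defect at $0$ is $1$, so all defects are positive.
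\end{proof}

\section{Tilted configurations}\label{sec:tilt}
From now on, the constants implied by $\ll$ and $O(\cdot)$, and the small positive constants denoted by $c$, are absolute and effectively computable. The same applies to the threshold implicit in ``$\sigma$ is large''.

For $0<t\le1$, let $\PP_t$ give each configuration probability proportional to $t^X$. Put
\[
 \ell_i=I_{k_i}(t),\qquad \sigma^2=t\sum_{i=1}^r\ell_i^2.
\]
We write $k_\rho$ and $\ell_\rho$ for the values belonging to a slope $\rho$. Note that $\ell_i\ge1$ and
\begin{equation}\label{eq:ell}
 \tfrac12\min\{k_i,(1-t)^{-1}\}\le\ell_i\le\min\{k_i,(1-t)^{-1}\}.
\end{equation}

For a set $\cS$ of slopes, let $\cO_\cS$ be the event that all of them are open, and let $X_\cS$ be the number of ones at sites lying on none of them. Given $\cO_\cS$, the interior of $\rho\in\cS$ contains $S_\rho$ ones, where $S_\rho=u$ with probability $t^u/\ell_\rho$ for $0\le u<k_\rho$. The variables $S_\rho$ and $X_\cS$ are then independent, and $X$ differs from their sum by a constant.

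Since a valley can always be set to $0$,
\begin{equation}\label{eq:valley}
 \PP_t(\text{a given valley is }1\mid\text{all other sites})\le\varrho:=\frac t{1+t}\le\frac12.
\end{equation}
This remains true after conditioning on $\cO_\cS$.

\begin{lemma}[Constant slopes]\label{lem:constant}
Let $t\ge\frac12$ and $|\cS|\le4$. The probability that every slope in $\cS$ is constant is $\ll\prod_{\rho\in\cS}\ell_\rho^{-1}$.
\end{lemma}
\begin{proof}
Take a configuration in which these slopes are constant. Set their valleys and the middle valley to $0$, set their peaks to $1$, and fill their interiors in all possible ways. The configurations produced have total weight at least $t^4\prod_{\rho\in\cS}\ell_\rho$ times the original weight. Each of them arises from at most $2^5$ originals.
\end{proof}

\begin{lemma}[Fourier decay]\label{lem:decay}
Let $0<|\theta|\le\pi$ and $\phi(\theta)=\EE_te^{\ii\theta X}$.
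\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $|\phi(\theta)|\le\exp\bigl(-ct\sum_i\min\{1,\ell_i^2\theta^2\}\bigr)$.
\item If $t\ge\frac12$ and $i\ne i'$, then $|\phi(\theta)|\ll(\ell_i\ell_{i'})^{-2}\theta^{-4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H=1+zI_kI_{k'}$ with $k\ge k'$, and put $\lambda=I_k(t)$. We first show that
\begin{equation}\label{eq:hilldecay}
 |H(te^{\ii\theta})|\le H(t)\bigl(1-ct\min\{1,\lambda^2\theta^2\}\bigr).
\end{equation}
If $t\le\frac12$ or $k=1$, then $\lambda\le2$ and $H(t)\le5$. In this case~\eqref{eq:hilldecay} follows from $1+z\preceq H$ and $|1+te^{\ii\theta}|\le1+t-ct\theta^2$.

Otherwise let $q=\min\{k,\lceil(1-t)^{-1}\rceil\}$. Then $q\ge\max\{2,\lambda\}$, and $t^u\ge\frac14$ for $u<q$. Hence
\[
 \lambda^2-|I_k(te^{\ii\theta})|^2\ge\frac1{16}\sum_{0\le u,u'<q}\bigl(1-\cos(u-u')\theta\bigr)
 =\frac1{16}\Bigl(q^2-\frac{\sin^2(q\theta/2)}{\sin^2(\theta/2)}\Bigr)
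 \ge c\lambda^2\min\{1,\lambda^2\theta^2\}.
\]
The term $zI_kI_{k'}$ accounts for at least a third of $H(t)$, so~\eqref{eq:hilldecay} holds again.

Given the valleys, the hills are independent, and~\eqref{eq:hilldecay} applies to each hill whose bounding valleys are $0$. Consider every second hill, so that no two of those considered share a valley. By~\eqref{eq:valley}, the valleys bounding any one of them are $0$ with probability at least $\frac14$, given all other valleys. Successive conditioning bounds $|\phi(\theta)|$ by the product of $1-\frac14ct\min\{1,\lambda^2\theta^2\}$ over these hills. The better of the two choices of alternate hills gives~(i).

(ii) Condition on the ends of the four slopes belonging to runs $i$ and $i'$. Their interiors become independent of each other and of the rest. An open slope contributes a factor of modulus
\[
 \frac{|I_{k_\rho}(te^{\ii\theta})|}{\ell_\rho}\le\frac2{\ell_\rho|1-te^{\ii\theta}|}\ll\frac1{\ell_\rho|\theta|},
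\]
and a constant slope contributes a factor of modulus $1$. Sum over the possible sets of constant slopes, using Lemma~\ref{lem:constant} and $1\le\pi/|\theta|$.
\end{proof}

Part~(ii) of the next lemma is proved by Bernstein's method of large and small blocks.

\begin{lemma}[Weak dependence]\label{lem:weak}
Let $\cS$ be a set of slopes, empty if $t<\frac12$. Take all expectations with respect to $\PP_t(\,\cdot\mid\cO_\cS)$, and put $\bar X=X_\cS-\EE X_\cS$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\EE X_\cS\ll\sigma^2$ and $\Var X_\cS\ll\sigma^2$.
\item Suppose $\sigma\ge2$ and $\ell_\rho\le\sigma^{3/4}$ for all $\rho\notin\cS$. Then there is $0\le v\ll\sigma^2$ such that
\[
 \bigl|\EE e^{\ii\theta\bar X}-e^{-v\theta^2/2}\bigr|\ll(1+|\sigma\theta|^3)\,\sigma^{-1/32}\qquad(\theta\in\mathbb R).
\]
\item If $t=1$, then $\log\EE e^{u\bar X}\ll u^2\sum_{\rho\notin\cS}k_\rho^2$ for all real $u$.
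\end{enumerate}
\end{lemma}
\begin{proof}
Cut the line just after each valley, obtaining at most $r+2$ \emph{blocks}. Let $Y_p$ be the contribution of the $p$th block to $X_\cS$, and let $\zeta_p$ be the valley ending that block. Let $\lambda_p$ be the sum of $\ell_\rho$ over the slopes $\rho\notin\cS$ that meet the block. A block meets at most three slopes, and a slope meets at most two blocks. Therefore
\[
 t\sum_p\lambda_p^2\ll t\sum_{\rho\notin\cS}\ell_\rho^2\ll\sigma^2.
\]

\emph{Moments.} Let $T$ be the number of ones on a slope $\rho\notin\cS$, not counting its peak. Given the peak and all sites off $\rho$, the law of $T$ is proportional to $t^u$ on an initial segment of $\{0,\dots,k_\rho\}$. Thus $\PP(T\ge u)\le t^u$ and $T\le k_\rho$. By~\eqref{eq:ell}, $\EE T^e\ll t\ell_\rho^e$ for $e=1,2,3$. If $t<\frac12$, a peak is $1$ with probability at most $3t$: either $T\ge1$ on one of its slopes, or the peak can be set to $0$. For every $t$ we conclude that
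\begin{equation}\label{eq:moments}
 \EE Y_p^e\ll t\lambda_p^e\qquad(e=1,2,3).
\end{equation}

\emph{Mixing.} The constraints involve only neighbors, and $\cO_\cS$ only fixes certain sites. So the sites form a Markov chain. By~\eqref{eq:valley}, both $\EE(\zeta_{p+1}\mid\zeta_p)$ and $\EE(\zeta_p\mid\zeta_{p+1})$ take values in $[0,\varrho]$. The squared correlation of two nonconstant $0/1$ variables is the product of their two regression slopes, so it is at most $\varrho^2$ here. Hence conditioning on $\zeta_p$ multiplies the $L^2$ norm of a centered function of $\zeta_{p+1}$ by at most $\varrho$. If $f$ depends only on blocks up to $p$, and $g$ only on blocks after $p+d$, it follows that
\begin{equation}\label{eq:mixing}
 |\EE fg-\EE f\,\EE g|\le\varrho^d\|f\|_2\|g\|_2.
\end{equation}
Combining this with~\eqref{eq:moments} gives, for every set $E$ of blocks,
\begin{equation}\label{eq:var}
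 \Var\sum_{p\in E}Y_p\ll t\sum_{p\in E}\lambda_p^2.
\end{equation}
Now (i) follows from~\eqref{eq:moments} and~\eqref{eq:var}.

(ii) Put $d=\lceil4\log_2\sigma\rceil$ and $q=\lceil\sigma^{1/16}\rceil$. Divide the blocks into consecutive groups of $d$, and discard the groups in one residue class modulo $q$. Choose the class for which the discarded part of $\sum_p\lambda_p^2$ is smallest. By~\eqref{eq:var}, discarding changes the characteristic function of the centered sum by $O(|\sigma\theta|q^{-1/2})$.

The remaining blocks form stretches of at most $qd$ blocks, separated by gaps of $d$ blocks. Let $G_\nu$ be the centered sum over the $\nu$th stretch. Applying~\eqref{eq:mixing} once at each gap gives
\[
 \Bigl|\EE\prod_\nu e^{\ii\theta G_\nu}-\prod_\nu\EE e^{\ii\theta G_\nu}\Bigr|\le(r+2)\varrho^d\ll rt\,2^{-d}\le\sigma^{-2}.
\]
Put $v=\sum_\nu\EE G_\nu^2$, which is $\ll\sigma^2$ by~\eqref{eq:var}. Taylor's formula and~\eqref{eq:moments} give
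\[
 \Bigl|\prod_\nu\EE e^{\ii\theta G_\nu}-e^{-v\theta^2/2}\Bigr|
 \ll|\theta|^3\sum_\nu\EE|G_\nu|^3
 \ll|\theta|^3(qd)^2\,t\sum_p\lambda_p^3
 \ll|\sigma\theta|^3\sigma^{-1/8}\log^2\sigma.
\]
The three errors together prove~(ii).

(iii) When $t=1$ we have $\ell_\rho=k_\rho$ and $0\le Y_p\le2\lambda_p$. Reveal the blocks one at a time. By the Markov property and~\eqref{eq:valley}, revealing block $p$ changes the conditional expectation of $Y_{p+d}$ by at most $4\cdot2^{-d}\lambda_{p+d}$, for each $d\ge0$. The martingale differences of $\bar X$ are thus bounded by $4\sum_d2^{-d}\lambda_{p+d}$. The squares of these bounds sum to at most $64\sum_p\lambda_p^2$. The Azuma--Hoeffding estimate~\cite{Azuma} gives~(iii).
\end{proof}

Taking $\cS=\emptyset$ in~(i) shows that
\begin{equation}\label{eq:meanvar}
 \EE_tX\ll\sigma^2,\qquad\Var_tX\ll\sigma^2.
\end{equation}
If an event $\cO$ has probability $1-\epsilon\ge\frac12$, the Cauchy--Schwarz inequality then gives
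\begin{equation}\label{eq:shift}
 |\EE_t(X\mid\cO)-\EE_tX|\ll\sigma\sqrt\epsilon.
\end{equation}

For the next two sections, fix an index $*$ with $k_*$ maximal, and put
\[
 \sigma_0^2=t\sum_{i\ne*}\ell_i^2,\qquad\gamma=10^{-4}.
\]

\section{Convolution squares and the balanced case}\label{sec:balanced}
Recall that a convolution of log-concave densities is log-concave~\cite{Prekopa}. The following inequality makes this strict for a square.

\begin{lemma}[A margin for convolution squares]\label{lem:square}
Let $g$ be the convolution of a log-concave law on $\mathbb R$, possibly a point mass, with a nondegenerate Gaussian. Suppose that $g$ has mean $0$ and variance $v$, and put $f=g*g$. Then
\[
 f'(0)^2-f(0)f''(0)\ge g(0)^4\ge(2\pi ev)^{-2}.
\]
\end{lemma}
\begin{proof}
The function $h=g'/g$ is nonincreasing. Let $y$ have the even density $g(y)g(-y)/f(0)$. Then
\[
 f'(0)/f(0)=\EE h(y),\qquad f''(0)/f(0)=\EE h(y)h(-y).
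\]
Put $\alpha=h(-|y|)-h(0)$ and $\beta=h(0)-h(|y|)$. Both are nondecreasing functions of $|y|$, so Chebyshev's association inequality gives $\EE\alpha\beta\ge\EE\alpha\,\EE\beta$. Consequently
\[
 (\EE h(y))^2-\EE h(y)h(-y)=\tfrac14(\EE\alpha-\EE\beta)^2+\EE\alpha\beta\ge\tfrac14\bigl(\EE(\alpha+\beta)\bigr)^2.
\]
Moreover,
\[
 \EE(\alpha+\beta)=-\frac2{f(0)}\int_0^\infty\bigl(g(y)g(-y)\bigr)'\,dy=\frac{2g(0)^2}{f(0)}.
\]
This proves the first inequality. For the second, Jensen's inequality gives $\log g(0)\ge\int g\log g$. The integral is at least $-\frac12\log(2\pi ev)$, because the Gaussian has maximal entropy for a given variance.
\end{proof}

\begin{proposition}[No dominant run]\label{prop:balanced}
Let $1\le j\le n-2$ and $\EE_tX=j$. If $\sigma$ is large and $\sigma_0\ge\sigma^{1-\gamma}$, then $\Delta_j>0$.
\end{proposition}
\begin{proof}
Put $\psi(u)=\EE_te^{\ii u(X-j)/\sigma}$.

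\emph{Step 1: approximation by a square.}
Let $\cS$ consist of the slopes with $\ell_\rho>\sigma^{3/4}$. It is a union of twin pairs. If it is nonempty, then $t\ge\frac12$ by~\eqref{eq:ell}, and $|\cS|\le4\sigma^{1/2}$. By Lemma~\ref{lem:constant}, the event $\cO_\cS$ fails with probability $O(\sigma^{-1/4})$. By~\eqref{eq:shift}, conditioning on it and recentering changes $\psi(u)$ by $O(\sigma^{-1/4}+|u|\sigma^{-1/8})$.

After conditioning, replace the centered $X_\cS$ by the Gaussian of Lemma~\ref{lem:weak}(ii). Also add to each $S_\rho$ an independent variable with density proportional to $t^y$ on $[0,1]$, and recenter. The latter change costs $O(|u|\sigma^{-1/2})$. It turns $S_\rho$ into a variable with density proportional to $t^y$ on $[0,k_\rho]$, which is log-concave and has variance $O(\ell_\rho^2)$.

Twin slopes give the same law, and the Gaussian is a sum of two independent identical Gaussians. Hence there is a centered log-concave variable $V$, with $\Var V\ll1$, such that
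\begin{equation}\label{eq:approx}
 |\psi(u)-\psi_0(u)|\ll(1+|u|^3)\,\sigma^{-1/32},\qquad\text{where }\psi_0(u)=\bigl(\EE e^{\ii uV}\bigr)^2.
\end{equation}

\emph{Step 2: decay.}
We claim that
\begin{equation}\label{eq:psi}
 |\psi(u)|\ll\frac{\sigma^{8\gamma}}{1+u^4}\qquad(|u|\le\pi\sigma).
\end{equation}
This is trivial for $|u|\le\sigma^{2\gamma}$, so suppose $|u|>\sigma^{2\gamma}$. If $\ell_i\ge\sigma^{1-2\gamma}$ for some $i\ne*$, then $t\ge\frac12$, and Lemma~\ref{lem:decay}(ii) for the runs $*$ and $i$ gives~\eqref{eq:psi}. Otherwise
\[
 t\sum_{i\ne*}\min\{1,\ell_i^2u^2/\sigma^2\}\ge\sigma_0^2\,\sigma^{4\gamma-2}\ge\sigma^{2\gamma}.
\]
Lemma~\ref{lem:decay}(i) then gives $|\psi(u)|\le e^{-c\sigma^{2\gamma}}\ll\sigma^{-4}$, which also implies~\eqref{eq:psi}.

\emph{Step 3: Fourier inversion.}
Write $p_l=\PP_t(X=l)$, and put
\[
 P_0=\sigma p_j,\qquad P_1=\tfrac12\sigma^2(p_{j+1}-p_{j-1}),\qquad P_2=\sigma^3(p_{j+1}-2p_j+p_{j-1}).
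\]
Then $P_e=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\kappa_e(u)\psi(u)\,du$, where
\[
 \kappa_0=1,\qquad\kappa_1=-\ii\sigma\sin(u/\sigma),\qquad\kappa_2=2\sigma^2\bigl(\cos(u/\sigma)-1\bigr).
\]
Since $|\kappa_e|\le|u|^e$, we have $P_e\ll\sigma^{8\gamma}$ by~\eqref{eq:psi}.

Let $\epsilon=\sigma^{-1/128}$. Let $g$ be the density of $V$ plus an independent centered Gaussian of variance $\epsilon$, and put $f=g*g$. Then
\[
 f^{(e)}(0)=\frac1{2\pi}\int_{\mathbb R}(-\ii u)^ee^{-\epsilon u^2}\psi_0(u)\,du,
 \qquad
 \bigl|\kappa_e-(-\ii u)^ee^{-\epsilon u^2}\bigr|\ll|u|^e\min\{1,\epsilon u^2\}.
\]
For $|u|>\pi\sigma$, the right side of the estimate~\eqref{eq:approx} also bounds $|\psi_0|$. So for $e=0,1,2$,
\begin{align*}
 |P_e-f^{(e)}(0)|
 &\ll\sigma^{8\gamma}\int_{\mathbb R}\frac{|u|^e\min\{1,\epsilon u^2\}}{1+u^4}\,du
 +\sigma^{-1/32}\int_{\mathbb R}(1+|u|^5)e^{-\epsilon u^2}\,du\\
 &\ll\sigma^{8\gamma}\epsilon^{1/2}+\sigma^{-1/32}\epsilon^{-3}
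 \ll\sigma^{8\gamma-1/256}.
\end{align*}
It follows that
\[
 \sigma^4(p_j^2-p_{j-1}p_{j+1})=P_1^2-P_0P_2-\frac{P_2^2}{4\sigma^2}
 =f'(0)^2-f(0)f''(0)+O(\sigma^{16\gamma-1/256}).
\]
The main term is at least $c$ by Lemma~\ref{lem:square}, and $16\gamma<1/256$. So the left side is positive when $\sigma$ is large. For $l\le n-1$ the probability $p_l$ is proportional to $m_lt^l$, and therefore $\Delta_j>0$.
\end{proof}

\section{Second differences and the dominant case}\label{sec:dominant}
When one run dominates, the approximating law may have corners, and~\eqref{eq:psi} is no longer available. We bound the second differences
\[
 \delta_l=m_{l+1}-2m_l+m_{l-1}
\]
directly. Put $k=k_*$, and let $\cS$ be the pair of twin slopes of run $*$. An \emph{outer filling} is the restriction of a configuration to the sites off these two slopes. Every outer filling extends to a configuration in which both slopes are open. Let $Z=\sum_lZ_lz^l$ count the outer fillings by their number of ones. Given $\cO_\cS$, the variable $X_\cS$ equals $l$ with probability $Z_lt^l/Z(t)$.

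\begin{lemma}[Two sources of convexity]\label{lem:convex}
For $1\le l\le n-2$,
\[
 \delta_l\le[z^{l+1}]\,(1+z+z^2)(1+z^{2k+2})\,Z.
\]
\end{lemma}
\begin{proof}
The number $\delta_l$ is the coefficient of $z^{l+1}$ in both $(1-z)^2F$ and $(1-z)^2(F+z^n)$.

Suppose first that $*$ is not the last run. Fix an outer filling. The two slopes contain no middle site, so they can be filled independently. Each of them may contain any number of ones from $1$ to $k$, and possibly also $0$ or $k+1$. After multiplication by $(1-z)^2$, their joint generating function is
\[
 (z^{1-\alpha_1}-z^{k+1+\beta_1})(z^{1-\alpha_2}-z^{k+1+\beta_2})
 \qquad\text{for some }\alpha_1,\alpha_2,\beta_1,\beta_2\in\{0,1\}.
\]
Drop the negative terms and sum over the outer fillings to obtain the bound.

Now suppose that $*$ is the last run. Interchanging the letters exchanges $\xi$ and $\eta$, so we may assume that this run is $L^k$. Let $(A_0,C_0)$ be the histograms just before it, and put $Y=C_0^\rev C_0$. Then $Z=z^{N-k}Y$. Coll's formula~\cite[Proposition~6.1]{Coll} states that
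\[
 (2-z-z^{-1})M=(1+z^{-1})Y+z^kB+z^{-k-1}B^\rev,\qquad B=-Y+(z^{-1}-1)A_0C_0^\rev.
\]
The pair $(A_0,C_0)$ is either $(z,1)$ or the result of a move $R$. In both cases $A_0\preceq zC_0$, and so $-B\preceq(1+z)Y$. Hence
\[
 (1-z)^2F=-z^{n+1}(2-z-z^{-1})M\preceq(1+z)(1+z^{2k+2})Z.\qedhere
\]
\end{proof}

\begin{proposition}[One dominant run]\label{prop:dominant}
Let $1\le j\le n-2$, $k\le j+1$, and $\EE_tX=j$. If $\sigma$ is large and $\sigma_0<\sigma^{1-\gamma}$, then $\Delta_j>0$.
\end{proposition}
\begin{proof}
\emph{Step 1: sizes.}
Since $t\ell_*^2=\sigma^2-\sigma_0^2\ge\sigma^2/2$, we have $k\ge\ell_*\ge\sigma/2$ and $1-t\le2/\sigma$. Write $t=e^{-s}$, so that $0\le s\ll1/\sigma$. For $i\ne*$ we have $\ell_i\le2\sigma^{1-\gamma}$, and then~\eqref{eq:ell} forces $k_i\le2\ell_i$. Also $k\le j+1\ll\sigma^2$ by~\eqref{eq:meanvar}. Therefore
\begin{equation}\label{eq:sizes}
 \sum_{i\ne*}k_i^2\ll\sigma^{2-2\gamma},\qquad n\ll\sigma^2.
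\end{equation}

Put $\mu=Z'(1)/Z(1)$ and $\Lambda(u)=\log\bigl(e^{-u\mu}Z(e^u)/Z(1)\bigr)$. The function $\Lambda$ is convex and nonnegative. Lemma~\ref{lem:weak}(iii) gives $\Lambda(u)\ll u^2\sigma^{2-2\gamma}$. By Chernoff's bound and $Z(1)\le F(1)+1\le(a+b)^2$,
\begin{equation}\label{eq:tail}
 Z_l\le(a+b)^2e^{-c\sigma^{2\gamma}}\qquad\text{whenever }|l-\mu|\ge\sigma/4.
\end{equation}

\emph{Step 2: the positions from $j$ to $n$ are far from both sources.}
Given $\cO_\cS$, we have $X=X_\cS+2+S+S'$, where $S,S'$ count the interior ones of the two slopes. Each value of $S$ or $S'$ has probability at most $1/\ell_*$, so each of them has mean at least $(\ell_*-1)/2$. The conditional mean of $X_\cS$ is $\mu+\Lambda'(-s)$. This equals $\mu$ if $s=0$. If $s>0$, convexity gives
\[
 -\Lambda'(-s)\le\Lambda(-2s)/s\ll\sigma^{1-2\gamma}.
\]
By Lemma~\ref{lem:constant} and~\eqref{eq:shift}, removing the conditioning changes the mean of $X$ by $O(\sigma^{1/2})$. Hence
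\begin{equation}\label{eq:left}
 j\ge\mu+\ell_*-O(\sigma^{1-2\gamma})\ge\mu+\sigma/3.
\end{equation}

Next apply Lemma~\ref{lem:constant} and~\eqref{eq:shift} at the tilt $1$. There the scale is $(\sum_ik_i^2)^{1/2}\ll k$, and $\cO_\cS$ fails with probability $O(1/k)$. We have $\EE_1(X\mid\cO_\cS)=\mu+k+1$, while $\EE_1X\ge n-\frac12$ by the symmetry of $F$. Thus $\mu+k\ge n-O(k^{1/2})$, and
\begin{equation}\label{eq:right}
 n-2k\le\mu-k/2\le\mu-\sigma/4.
\end{equation}

\emph{Step 3: the defect.}
By Lemma~\ref{lem:convex} and~\eqref{eq:tail}--\eqref{eq:right},
\[
 \delta_l\le6(a+b)^2e^{-c\sigma^{2\gamma}}\qquad(j\le l\le n-2).
\]
Put $d_l=m_l-m_{l-1}$, so that $d_l=d_{l+1}-\delta_l$. Descend from $d_{n-1}$, using Lemma~\ref{lem:center} and $n\ll\sigma^2$. For large $\sigma$ we obtain
\[
 d_j,\ d_{j+1}\ge(a+b)^2\Bigl(\frac1{(n+2)^3}-6ne^{-c\sigma^{2\gamma}}\Bigr)\ge\frac{(a+b)^2}{2(n+2)^3}.
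\]
Since $m_j\le(a+b)^2$, it follows that
\[
 \Delta_j=d_jd_{j+1}-m_j\delta_j\ge(a+b)^4\Bigl(\frac1{4(n+2)^6}-6e^{-c\sigma^{2\gamma}}\Bigr).
\]
By~\eqref{eq:sizes}, this is positive when $\sigma$ is large.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:center} settles $j=n-1$, so let $1\le j\le n-2$. By Lemma~\ref{lem:shorten} we may assume that every $k_i\le j+1$. The mean $\EE_tX$ is continuous in $t$, tends to $0$ as $t\to0$, and is at least $n-\frac12$ at $t=1$. Choose $t$ with $\EE_tX=j$.

By~\eqref{eq:meanvar} we have $j\ll\sigma^2$. So there is an effectively computable absolute constant $J$ such that, for $j\ge J$, the number $\sigma$ is large enough for both Proposition~\ref{prop:balanced} and Proposition~\ref{prop:dominant}. One of the two applies, and $\Delta_j>0$. For $j<J$, Proposition~\ref{prop:many} gives $\Delta_j>0$ when $r\ge r_0(J)$. Take $K=\max\{J,r_0(J)\}$.
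\end{proof}

The number $a+b$ counts the admissible strings $\xi$. A slope of length $k$ has $k+2$ monotone fillings, of which $k$ are open. Therefore
\begin{equation}\label{eq:size}
 \prod_{i=1}^rk_i\le a+b\le\prod_{i=1}^r(k_i+2).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
The case $r\ge K$ is contained in Theorem~\ref{thm:main}. If every $k_i\ge K$, then Proposition~\ref{prop:long} covers $j<K$ and the theorem covers the other positions.

By~\eqref{eq:size}, an exceptional pair with $a,b\le x$ has $r<K$ and $k_1\cdots k_r\le2x$. For each $r$ there are at most $2x(1+\log2x)^{r-1}$ such tuples, and each tuple comes from two words.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that $\Delta_j\le0$ for some pair and some $j\le n-1$. Then $j<K$ and $r<K$ by Theorem~\ref{thm:main}, and $j\le n-2$ by Lemma~\ref{lem:center}. Lemma~\ref{lem:shorten} produces a pair with the same value of $\Delta_j$ and with fewer than $K$ runs, each of length at most $K$. By~\eqref{eq:size}, its block sizes sum to at most $(K+2)^K$.
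\end{proof}

\section{What remains of the conjecture}
A counterexample to the conjecture of Mayers and Russoniello would have fewer than $K$ runs, at least one of them shorter than $K$. Its failure would occur among the first $K$ multiplicities, and it would already be visible in a word with all runs of length at most $K$.

This finite set of cases is not treated here. The constant that our estimates would give is far too large for the check in Corollary~\ref{cor:finite} to be run. A complete proof along these lines would need much sharper bounds at small values of $\sigma$. We also make no claim about the stronger conjecture~\cite[Conjecture~8.1]{Coll} that the first differences on the rising half are log-concave.

\begin{thebibliography}{99}
\bibitem{Azuma} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.
\bibitem{Coll} V. E. Coll, Jr., Ooms spectra of Frobenius maximal parabolics: strict unimodality and Euclidean log-concavity, arXiv:2609.27153 (2026).
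\bibitem{Coll2} V. E. Coll, Jr., Nonunimodal principal spectra of Frobenius parabolic Lie algebras, arXiv:2609.33173 (2026).
\bibitem{CHM} V. Coll, M. Hyatt, and C. Magnant, The unbroken spectrum of type-A Frobenius seaweeds, \emph{J. Algebraic Combin.} 48 (2018), 289--305.
\bibitem{DK} V. Dergachev and A. Kirillov, Index of Lie algebras of seaweed type, \emph{J. Lie Theory} 10 (2000), 331--343.
\bibitem{GG} M. Gerstenhaber and A. Giaquinto, The principal element of a Frobenius Lie algebra, \emph{Lett. Math. Phys.} 88 (2009), 333--341.
\bibitem{GILM} A. Giaquinto, J. Irving, A. Lauve, and M. Mastnak, Fence posets, good gradings and Frobenius maximal parabolics, arXiv:2609.10869 (2026).
\bibitem{MR} N. Mayers and N. Russoniello, Seaweed algebras and the unimodal spectrum property, arXiv preprint (2023).
\bibitem{MO} S. Morier-Genoud and V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, \emph{Forum Math. Sigma} 8 (2020), e13.
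\bibitem{OR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions, \emph{Ann. Probab.} 13 (1985), 299--306.
\bibitem{Ooms} A. I. Ooms, On Frobenius Lie algebras, \emph{Comm. Algebra} 8 (1980), 13--52.
\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\end{thebibliography}

\end{document}
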